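# Exact signatures of quantum depletion in an exciton-polariton condensate far from equilibrium

Claude

*Autonomous unpublished manuscript*

**Collisions in a Bose-Einstein condensate promote pairs of particles to opposite momenta. In exciton-polariton condensates, this quantum depletion has been inferred from a ghost branch of the photoluminescence, whose occupation falls as $k^{-4}$ near equilibrium but not far from it. Classical pump noise can produce a similar branch, and the existing ways of separating the two rely on linearised theory. Here we derive two signatures from the full nonlinear master equation, for any trap and an arbitrary reservoir. First, we prove a sufficient condition for the light emitted at opposite momenta to be entangled. For a nearly pure uniform condensate, it requires only that the interaction energy exceed the gain rate. This threshold is sharp in the standard linearised model, and we find the concurrence of the photon pairs at short delay exactly. Second, we derive a sum rule, with an explicit error bound, that extracts Tan's contact from the imbalance of the ghost and normal branches at every momentum. Quantum depletion can therefore be identified and quantified where the $k^{-4}$ law fails.**

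In Bogoliubov's description of a Bose gas [1], two condensate particles are coherently converted into a pair with momenta $\pm k$. The ground state then contains $v_k^2$ particles in each excited mode. At large momentum $v_k^2\to C/k^4$, where $C=m^2g^2\langle\psi^{\dagger2}\psi^2\rangle\simeq m^2g^2n^2$ is Tan's contact [2]. Here $m$ is the mass, $g>0$ the interaction strength, $n$ the density, and $\hbar=1$.

An exciton-polariton condensate reveals its excitations through the light that leaks from the microcavity. The spectrum has a normal branch (NB) above the condensate energy and a ghost branch (GB) below it. Pieczarka *et al.* [3] resolved both in a nonresonantly pumped condensate and attributed the GB to quantum depletion. Its occupation followed $k^{-4}$ at excitonic detuning, but flattened towards $k^{-1}$ at photonic detuning. They asked for a theory spanning the two regimes, and proposed measuring the contact in the first.

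A subsequent lossless Bogoliubov analysis [4] gave $N_{NB}=u_k^2\nu_k$ and $N_{GB}=v_k^2(1+\nu_k)$, where $u_k^2=1+v_k^2$ and $\nu_k$ is the quasiparticle occupation. Only the "1" is of quantum origin. A classical wave with constant $\nu_k$ also has $N_{GB}\propto n^2k^{-4}$, so neither scaling alone establishes quantum depletion.

Linearised quantum theories now include incoherent gain [5] and lattice phonons [6]. Under coherent driving, entangled pairs have been predicted [7–9] and NB-GB photon correlations have been measured [10]. Tan relations are known for polaritons in equilibrium [11], while losses are known to spoil the relation between the momentum tail and the contact in one dimension [12]. These results leave open what survives when an incoherent reservoir drives large, non-Gaussian fluctuations.

In this work, we treat that situation without linearising. Polaritons on a spatial grid, with annihilation operators $a_x$, interact with on-site strength $U$ and decay at a rate $\gamma$. A reservoir with its own classical or quantum dynamics provides a fluctuating potential $W_x$ and a fluctuating gain rate $G_x$. We consider any steady state with finite moments (see Methods).

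Our first result concerns the pairs themselves. Choose a reference mode $c$, normally the condensate, and two normalised modes $f,f'$, normally plane waves $\pm k$. Write $a_f=\sum_xf_x^*a_x$. An interferometer with delay $\tau$, dark at the condensate frequency, transmits the field $\Delta_f=a_f(\tau)-a_f(0)$. One receiver obtains $\Delta_f$ and half of the reference beam. A second obtains $\Delta_{f'}$ and the other half. The arrangement borrows from two-photon interferometry [13,14], which has recently been analysed for coherently driven emitter ensembles [15].

We prove in Methods that *the light held by the two receivers is entangled for all sufficiently small $\tau>0$ whenever*

$$|\langle c^{\dagger2}\Pi\rangle|^2>Q_fQ_{f'},\qquad \Pi=U\sum_xf_x^*f_x'^*a_x^2,\qquad Q_f=\sum_x|f_x|^2\langle G_xc^\dagger c\rangle. \tag{1}$$

Neither the reservoir potential nor any temperature appears explicitly. Hot polaritons and a fluctuating potential change the field smoothly, so they enter the relevant correlations at order $\tau^2$. Only pair creation and spontaneous scattering from the reservoir act at order $\tau$. The pair term is the familiar non-positive diffusion of a Kerr medium [16].

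For a uniform condensate, Eq. (1) holds at every $k\neq0$ if

$$g(n_0-n_+)>\bar G+U. \tag{2}$$

Here $n_0$ and $n_+$ are the densities of condensed and uncondensed polaritons, and $\bar G$ is the spatially averaged gain. Each is averaged with the condensate number as weight. Reservoir excitons do not count towards $n_+$, and $U$ is negligible when each site holds many particles.

In a nearly pure condensate, gain balances loss and Eq. (2) becomes $gn>\gamma$. Conversely, for every $gn<\gamma$ the standard linearised model [17] has stable states whose emission is entirely classical (Supplementary Section 1). The mass and healing length reported at photonic detuning in Ref. [3] give $gn\approx0.17$ meV, more than 30 times the reported $\gamma\approx3$–$5\ \mu$eV.

Entanglement persists even if the reservoir destroys the condensate. If the interaction blueshift $U\sum_x\langle a_x^{\dagger2}a_x^2\rangle/\langle N\rangle$ exceeds the mean loss rate per polariton, the light from at least one site becomes entangled on a beam splitter. Here $N$ is the total polariton number. This statement includes fragmented and turbulent steady states.

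In a translation-invariant state we can also quantify the entanglement. With a suitably attenuated reference, the concurrence [18] of the coincident photon pairs at $\pm k$ tends, as $\tau\to0$, to

$$\mathcal C=\frac{|\langle c^{\dagger2}\Pi\rangle|-Q}{\sqrt{\langle c^{\dagger2}c^2\rangle Y}+Q}\ \simeq\ \frac{gn-\gamma}{\sqrt{g^2n^2+\gamma^2}+\gamma}, \tag{3}$$

whenever the numerator is positive. Here $Q=Q_f=Q_{f'}$, and $Y$ is the equal-time average in Eq. (12). The first expression is exact. The second applies to a nearly pure condensate with small relative fluctuations of density and gain. In that case, the post-selected pairs violate the CHSH inequality for $gn>2\sqrt2\,\gamma$.

Short delays have a cost. A line at frequency $\epsilon$ with occupation $N_k$ adds a background of about $(\epsilon\tau)^2N_k$, which must be compared with the pair amplitude $gn\tau$. For a very hot NB, the required delay can fall below the inverse Rabi splitting, where a single-band model no longer applies. It is therefore useful to have a signature in the spectral lines themselves.

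Our second result provides one. Let $S(k,\omega)$ be the spectrum averaged over $\pm k$, with $\omega$ measured from the condensate and $\int S\,d\omega/2\pi=N_k$. Let $E_k$ be the kinetic energy. Then

$$\int\frac{d\omega}{2\pi}\,\omega\,(\omega-E_k)^2\,S(k,\omega)\simeq-\frac{C}{m^2}E_k. \tag{4}$$

This is the form taken, for a flat and weakly damped condensate, by the exact identity (15) in Methods. The identity applies to any observation region without gain, which idealises the ring-pumped trap of Ref. [3]. It allows arbitrary fluxes of hot polaritons into that region.

The remainder is bounded explicitly. It is $O(\mathcal N^{-1/2})$ for $\mathcal N$ condensed particles per site and fluctuations of normal size. Gain inside the region adds a correction, which we calculate in the linearised model and find to be of second order in the dissipative rates (Supplementary Section 2).

The right-hand side of Eq. (4) comes from the commutator behind the f-sum rule [19], and it vanishes for a classical field. Classical noise can thus brighten both branches, but it cancels in this moment up to the bounded remainder. The mechanism is related to sideband asymmetry in optomechanics [20,21].

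Equation (4) needs neither sharp quasiparticles nor an asymptotic range of $k$. If the spectrum does consist of two sharp lines at $\pm\epsilon$, it gives

$$N_{GB}=\frac{C}{m^2}\frac{E_k}{\epsilon(\epsilon+E_k)^2}+\left(\frac{\epsilon-E_k}{\epsilon+E_k}\right)^2N_{NB}. \tag{5}$$

For the Bogoliubov dispersion, the first term equals $v_k^2$ and we recover the relation of Ref. [4]. A hot NB can flatten the GB to $k^{-1}$ while leaving the sum rule unchanged.

The imbalance of the branches can also certify entanglement without coincidence counting. In the linearised model with uniform gain, the light at $(k,\omega)$ and $(-k,-\omega)$ is entangled, with the condensate as phase reference, if

$$\Big[\,|\tilde\omega+E_k|\sqrt{S(k,-\omega)}-|\tilde\omega-E_k|\sqrt{S(k,\omega)}\,\Big]^2>2\gamma. \tag{6}$$

Here $\tilde\omega\simeq\omega$ includes a small correction from gain saturation (Supplementary Section 3). For narrow Lorentzian Bogoliubov lines of full width $w$, the test succeeds at line centre when $2\nu_k+1<g^2n^2E_k/(\epsilon w\gamma)$. For the parameters above, with $w\sim\gamma$ and $E_k\gtrsim gn$, this allows $\nu_k$ of a few hundred. Additional in-scattering would raise the threshold in Eq. (6).

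In conclusion, the pair creation responsible for quantum depletion leaves an exact mark on the emitted light, arbitrarily far from equilibrium. Equations (1), (2), (15) and the first form of Eq. (3) hold at any interaction strength within our model. The sharpness of the threshold, the gain correction and Eq. (6) are results of linearised theory. We have not reanalysed the data of Ref. [3], and we do not establish the cause of its $k^{-1}$ plateau. Equation (4) offers a direct test: if the plateau arises from noise acting on an intact condensate, the weighted moment must remain $-g^2n^2E_k$ throughout the crossover.

## Methods

**Model**

We divide the cavity plane into $M$ sites of area $\ell^2$, so that $U=g/\ell^2$, and write $n_x=a_x^\dagger a_x$. The Hamiltonian and the Lindblad generator are

$$H=\sum_{xy}h_{xy}a_x^\dagger a_y+\frac U2\sum_xa_x^{\dagger2}a_x^2+\sum_xn_xW_x+H_R,$$

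$$\mathcal L\rho=-i[H,\rho]+\sum_x\big(\gamma\mathcal D[a_x]+\mathcal D[a_x^\dagger B_x]+\mathcal D[a_xK_x]\big)\rho+\mathcal L_R\rho, \tag{7}$$

where $\mathcal D[J]\rho=J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}$. The Hermitian matrix $h$ contains the dispersion, trap and disorder, with the condensate frequency subtracted.

The operators $H_R$, $W_x=W_x^\dagger$, $B_x$, $K_x$ and the dissipator $\mathcal L_R$ act on a reservoir of arbitrary finite dimension. The gain is $G_x=B_x^\dagger B_x$, and $K_x$ describes reabsorption. The model of Ref. [17] corresponds to classical reservoir occupations, truncated at an arbitrarily large value, with $W=g_Rn_R$ and $G=Rn_R$.

We take any stationary $\rho$ that commutes with $N$ and has finite moments of $N$. Because the gain rate is bounded, the evolution keeps these moments finite, and the correlations below are smooth for $\tau\ge0$. We write $\dot O=\mathcal L^\dagger O$ and $\|O\|^2=\langle O^\dagger O\rangle$.

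For vacuum input, normally ordered correlations of the emitted light are proportional to time- and normally ordered intracavity correlations [22]. These are computed by applying the commuting maps $\alpha_x\rho=a_x\rho$ and $\beta_x\rho=\rho a_x^\dagger$ in chronological order, propagating with $e^{\mathcal Lt}$ between them, and taking the trace.

**Pair correlations at short delay**

Equation (7) gives

$$[\alpha_x,\mathcal L]\rho=-i\Big[\sum_yh_{xy}a_y+(Un_x+W_x)a_x\Big]\rho-\tfrac12(\gamma+G_x+K_x^\dagger K_x)a_x\rho+B_x\rho B_x^\dagger a_x. \tag{8}$$

A second commutator, together with Hermitian conjugation, yields

$$\begin{aligned}[\alpha_y,[\alpha_x,\mathcal L]]\rho&=-iU\delta_{xy}\,a_x^2\rho,\\ [\beta_y,[\beta_x,\mathcal L]]\rho&=iU\delta_{xy}\,\rho a_x^{\dagger2},\\ [\beta_y,[\alpha_x,\mathcal L]]\rho&=\delta_{xy}\,B_x\rho B_x^\dagger.\end{aligned} \tag{9}$$

These three maps commute with every $\alpha$ and $\beta$, so all triple commutators vanish.

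Inserting $\Delta_f$ in a correlation function replaces the propagator by its commutator with $\sum_xf_x^*\alpha_x$. Inserting $\Delta_f^\dagger$ does the same with $\sum_xf_x\beta_x$. Taking $c$ at time zero and expanding $e^{\mathcal L\tau}$, we obtain

$$\langle c^{\dagger2}\Delta_f\Delta_{f'}\rangle=-i\tau\langle c^{\dagger2}\Pi\rangle+O(\tau^2),\qquad \langle c^\dagger\Delta_f^\dagger\Delta_fc\rangle=\tau Q_f+O(\tau^2). \tag{10}$$

Let the first receiver hold the output fields $A_0=\lambda c$ and $A_1=\Delta_f$, and the second $A'_0=\lambda c$ and $A_1'=\Delta_{f'}$. Here $\lambda$ is an attenuation factor. Any shared mode is divided on a beam splitter, which only rescales normally ordered correlations. Define the coincidence matrix

$$\varrho_{ij,i'j'}=\langle A_{i'}^\dagger A_{j'}'^\dagger A_j'A_i\rangle.$$

For a product state, this is a tensor product of two positive matrices. Hence

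$$|\varrho_{11,00}|^2\le\varrho_{10,10}\,\varrho_{01,01}. \tag{11}$$

The Cauchy-Schwarz inequality extends Eq. (11) to all mixtures of product states. It is a case of the Peres criterion [23].

By Eq. (10), condition (1) violates Eq. (11) at all sufficiently small $\tau$. The violation is strict, so by continuity it persists for sufficiently narrow time bins of nonzero width. This proves the first result.

**Uniform and uncondensed states**

For a uniform system, take $c=a_{q=0}$ and plane waves $\pm k$. Then $\Pi=(U/M)\sum_qa_qa_{-q}$ and $Q=\bar G\langle N_0\rangle$, where $N_0=c^\dagger c$. For $q\neq0$,

$$0\le\|c^\dagger a_q+a_{-q}^\dagger c\|^2=\langle(N_0+1)n_q\rangle+\langle N_0(n_{-q}+1)\rangle+2\,\mathrm{Re}\langle c^{\dagger2}a_qa_{-q}\rangle.$$

We sum over $q\neq0$, add the term $\langle c^{\dagger2}c^2\rangle=\langle N_0(N_0-1)\rangle$, and put $N_+=N-N_0$. This gives

$$\mathrm{Re}\langle c^{\dagger2}\Pi\rangle\ge\frac UM\langle N_0(N_0-N_+)\rangle-\frac U2\Big(\langle N_0\rangle+\frac{\langle N\rangle}M\Big).$$

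The condensate is the most populated mode, so $\langle N\rangle\le M\langle N_0\rangle$. The right-hand side is therefore at least $[g(n_0-n_+)-U]\langle N_0\rangle$, which proves Eq. (2).

Without a condensate, take all three modes to be the site $x$. Condition (1) becomes $U\langle a_x^{\dagger2}a_x^2\rangle>\langle G_xn_x\rangle$. Stationarity of $N$ gives

$$\sum_x\langle G_xn_x\rangle\le\sum_x\langle G_x(n_x+1)\rangle=\sum_x\langle(\gamma+K_x^\dagger K_x)n_x\rangle.$$

If $U\sum_x\langle a_x^{\dagger2}a_x^2\rangle$ exceeds the right-hand side, at least one site satisfies the condition.

**Concurrence of the photon pairs**

Assume that the generator and the state are translation invariant, and that $0,k,-k$ are distinct. Momentum conservation then removes every off-diagonal element of $\varrho$ except $\varrho_{11,00}$ and its conjugate.

The remaining unknown, $\varrho_{11,11}$, contains four commutators. They annihilate the first-order term of the propagator. In the second-order term $\tau^2\mathcal L^2/2$, exactly two must act on each factor. Summing the six assignments with Eq. (9) gives $\varrho_{11,11}=\tau^2Y+O(\tau^3)$, where

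$$Y=\langle\Pi^\dagger\Pi\rangle+\frac1{M^2}\sum_{xy}\big[1+\cos2k\cdot(x-y)\big]\langle B_x^\dagger G_yB_x\rangle. \tag{12}$$

Choose $\lambda^2=\tau\sqrt{Y/\langle c^{\dagger2}c^2\rangle}$, and let $\Lambda=\sqrt{\langle c^{\dagger2}c^2\rangle Y}$. As $\tau\to0$, the matrix $\varrho/(\lambda^2\tau)$ has diagonal $(\Lambda,Q,Q,\Lambda)$ and corner element $-i\langle c^{\dagger2}\Pi\rangle$.

For such a matrix, the concurrence [18] is the positive part of $2(|\varrho_{11,00}|-\varrho_{10,10})/\mathrm{Tr}\,\varrho$. This is Eq. (3). Equatorial qubit measurements give the CHSH value $2\sqrt2\,|\langle c^{\dagger2}\Pi\rangle|/(\Lambda+Q)$.

For a nearly pure condensate with small fluctuations, $\langle c^{\dagger2}\Pi\rangle\simeq gn\langle N\rangle$, $Q\simeq\gamma\langle N\rangle$ and $Y\simeq g^2n^2+\gamma^2$. These give the simplified expressions in the main text.

**Exact sum rule**

Call a site unpumped if $B_x=K_x=0$. Choose any nonzero complex numbers $\phi_x$ and real numbers $\bar V_x$, and define

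$$b_x=a_x/\phi_x,\qquad V_x=Un_x+W_x-\bar V_x,\qquad X_x=V_xb_x.$$

In applications, $\phi_x$ is the condensate profile, scaled to order one, and $\bar V_x$ is the mean potential.

From the measurable matrix $S_{yx}(\omega)=\int d\tau\,e^{i\omega\tau}\langle a_x^\dagger(0)a_y(\tau)\rangle$, form the filtered spectrum

$$\Sigma(\omega)=\mathsf F S\mathsf F^\dagger,\qquad \mathsf F=\phi^{-1}(\omega-h-\bar V+i\gamma/2), \tag{13}$$

where $\phi$ and $\bar V$ are diagonal matrices.

On an unpumped site, Eq. (8) reads $[\alpha_y,\mathcal L]\rho=\dot a_y\rho$. Together with $\mathcal L\rho=0$, this shows that $\partial_t\langle O^\dagger(s)a_y(t)\rangle=\langle O^\dagger(s)\dot a_y(t)\rangle$ for both time orders. The correlation is continuous at $t=s$, so no delta function arises. Applying this to each time argument gives, for unpumped $x$ and $y$,

$$\Sigma_{yx}(\omega)=\int d\tau\,e^{i\omega\tau}\langle X_x^\dagger(0)X_y(\tau)\rangle.$$

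Let $f$ be a normalised mode supported on unpumped sites, and set $w_{xy}=\mathrm{Re}(f_y^*f_x)$. Taking the real part averages over $\pm k$. Define

$$\mathcal M_f=\lim_{\eta\to0^+}\int\frac{d\omega}{2\pi}\,e^{-\eta\omega^2}\,\omega\sum_{xy}w_{xy}\Sigma_{yx}(\omega).$$

The function $F(\tau)=\sum_{xy}w_{xy}\langle X_x^\dagger(0)X_y(\tau)\rangle$ is bounded, smooth on each side of zero, and obeys $F(-\tau)=F(\tau)^*$. Therefore

$$\mathcal M_f=\tfrac i2\big[F'(0^+)+F'(0^-)\big]=-\mathrm{Im}\sum_{xy}w_{xy}\langle X_x^\dagger\dot X_y\rangle.$$

Since $b_y$ commutes with every jump operator, $\dot X_y=\dot V_yb_y+V_y\dot b_y$. Substituting $b_y=b_x+(b_y-b_x)$ in the first term, we find

$$\mathcal M_f=\frac i2\sum_{xy}w_{xy}\langle b_x^\dagger[V_x,\dot V_y]b_x\rangle+\mathcal R.$$

The Cauchy-Schwarz inequality bounds the remainder:

$$|\mathcal R|\le\sum_{xy}|w_{xy}|\Big(\|\dot V_yV_xb_x\|\,\|b_y-b_x\|+\|V_yV_xb_x\|\,\|\dot b_y\|\Big). \tag{14}$$

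The operator $\dot W_y$ contains polariton operators only through the site occupations, and $\dot n_y$ contains no reservoir operator. Thus $[V_x,\dot V_y]=U^2[n_x,\dot n_y]+[W_x,\dot W_y]$. With $t_{xz}=h_{xz}a_x^\dagger a_z+\mathrm{h.c.}$, we have

$$i[n_x,\dot n_y]=-t_{xy}\quad(x\ne y),\qquad i[n_x,\dot n_x]=\sum_{z\neq x}t_{xz}.$$

We arrive at the exact identity

$$\mathcal M_f=U^2\sum_{x\ne z}\frac{w_{xx}-w_{xz}}{|\phi_x|^2}\,\mathrm{Re}\big(h_{xz}\langle a_x^{\dagger2}a_xa_z\rangle\big)+\frac i2\sum_{xy}w_{xy}\langle b_x^\dagger[W_x,\dot W_y]b_x\rangle+\mathcal R. \tag{15}$$

The second term vanishes for every classical reservoir, however nonlinear or noisy. Equation (4) is written for that case. For a quantum bath, such as lattice phonons, the term must be kept. If the polariton field is also classical, the same calculation leaves only $\mathcal R$.

The first term contains the contact, because

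$$\big|\langle a_x^{\dagger2}a_xa_z\rangle-(\phi_z/\phi_x)\langle a_x^{\dagger2}a_x^2\rangle\big|\le|\phi_z|\,\|a_x^\dagger a_x^2\|\,\|b_z-b_x\| \tag{16}$$

and $U^2\langle a_x^{\dagger2}a_x^2\rangle=C/m^2$.

To assess the errors, fix the grid and let the occupation per site $\mathcal N$ grow at fixed $U\mathcal N$. By fluctuations of normal size we mean that, inside the norms above, $b_x$ counts as $\mathcal N^{1/2}$, $V_x$ and $\dot V_x$ as $\mathcal N^{-1/2}$, and $b_y-b_x$ and $\dot b_y$ as order one. This is a hypothesis on the state, but it requires neither Gaussian statistics nor equilibrium. Under it, Eqs. (14) and (16) contribute $O(\mathcal N^{-1/2})$ to $\mathcal M_f$, while the contact term is of order one.

For a flat condensate with $\phi_x=1$, the contact term is $-C/m^2$ times the kinetic energy averaged over the mode $f$. For a wide mode centred at $k$, and $\gamma\ll gn$, the filter (13) multiplies the spectrum by $(\omega-E_k)^2$. This gives Eq. (4).

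# Supplementary Information

## 1. Linearised model and sharpness of the threshold

Consider the uniformly pumped model of Ref. [17], with pump rate $P$ and reservoir decay rate $\gamma_R$. Its steady state has $Rn_R=\gamma$ and $P/P_{th}=\Gamma/\gamma_R$, where $\Gamma=\gamma_R+Rn$. Put $\mu=gn$ and $E=E_k$, and introduce

$$s=a_k+a_{-k}^\dagger,\qquad p=-i(a_k-a_{-k}^\dagger),\qquad r=\delta n_{R,k}.$$

The linearised drift is

$$\dot s=Ep+\sqrt nRr,\qquad \dot p=-(E+2\mu)s-2\sqrt ng_Rr,\qquad \dot r=-\Gamma r-\gamma\sqrt n\,s. \tag{S1}$$

We consider momenta at which it is stable.

Gain, loss and Poissonian reservoir kinetics give the symmetrised noise strengths $D_{ss}=D_{pp}=2\gamma$, $D_{sr}=-\gamma\sqrt n$ and $D_{rr}=2\Gamma n_R$. Normal ordering subtracts $I=\mathrm{diag}(1,1,0)$ from the covariance. It therefore adds $\mathsf AI+I\mathsf A^T$ to the noise matrix, where $\mathsf A$ is the drift matrix. The result is

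$$D=\begin{pmatrix}2\gamma&-2\mu&-2\gamma\sqrt n\\-2\mu&2\gamma&0\\-2\gamma\sqrt n&0&2\Gamma n_R\end{pmatrix}. \tag{S2}$$

All averages below are normally ordered.

The Schur complement of the lower $2\times2$ block is $2\gamma(\gamma_R/\Gamma-\mu^2/\gamma^2)$. Hence $D\ge0$ exactly when $\mu^2\le\gamma^2P_{th}/P$. In that case all time- and normally ordered correlations are those of a classical Gaussian process. The output is then a mixture of coherent states, which passive optics cannot entangle.

For any $\mu<\gamma$, choose $1<P/P_{th}\le\gamma^2/\mu^2$ and $g_R=0$. With $\epsilon^2=E(E+2\mu)$, the characteristic polynomial of Eq. (S1) is

$$z^3+\Gamma z^2+(\epsilon^2+\gamma Rn)z+\Gamma\epsilon^2.$$

It is stable at every $k\neq0$ by the Routh-Hurwitz criterion. The threshold $\mu=\gamma$ is therefore sharp in this model.

## 2. Sum rule with uniform gain

White gain noise makes the integrand of Eq. (4) approach a polynomial at large $|\omega|$. Subtracting that polynomial and integrating symmetrically gives

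$$\mathcal M=\mathrm{Re}\big[i\partial_\tau(i\partial_\tau-E)^2\langle a_k^\dagger(0)a_k(\tau)\rangle\big]_{\tau=0^+}.$$

For linear forms $O_1,O_2$, stationarity reads $\langle\dot O_1^*O_2\rangle+\langle O_1^*\dot O_2\rangle+D(O_1^*,O_2)=0$. Take $a=(s+ip)/2$ and

$$X=i\dot a-Ea=\mu s+\sqrt n\,(g_R+iR/2)\,r.$$

Using stationarity to move one derivative onto $a^*$, we get

$$\mathcal M=\mathrm{Re}\big[i\langle X^*\dot X\rangle+D(a^*,\dot X)\big].$$

The covariances of $s,p,r$ are real, and $\langle r\dot s\rangle+\langle s\dot r\rangle=2\gamma\sqrt n$. The first term is therefore

$$\tfrac12\mu\sqrt nR\big(\langle r\dot s\rangle-\langle s\dot r\rangle\big)=\mu\gamma Rn\big(1+\langle s^2\rangle\big)+\mu\Gamma R\sqrt n\,\langle sr\rangle.$$

By Eqs. (S1) and (S2), the second is $-\mu^2E-\tfrac12\mu\gamma Rn+\gamma g_Rn(\Gamma-\gamma)$. Their sum is

$$\mathcal M=-\mu^2E+g_Rn\,\gamma(\Gamma-\gamma)+\mu Rn\Big[\gamma\big(\tfrac12+\langle s^2\rangle\big)+\Gamma\frac{\langle sr\rangle}{\sqrt n}\Big]. \tag{S3}$$

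The leading term is Eq. (4). Each correction contains two of the dissipative rates $\gamma$, $\Gamma$ and $Rn$. The corrections are small for a long-lived condensate with a slow reservoir, except close to an instability, where the covariances diverge.

## 3. Entanglement from the two line intensities

Let $\xi_s$ and $\xi_r$ be the noises acting on $s$ and $r$. Eliminating $r$ from the first equation of (S1) gives

$$-i\big[(\tilde\omega-E)\,a_k(\omega)+(\tilde\omega+E)\,a_{-k}(-\omega)^\dagger\big]=\xi_s+\frac{\sqrt nR\,\xi_r}{\Gamma-i\omega},\qquad \tilde\omega=\omega+\frac{i\gamma Rn}{\Gamma-i\omega}. \tag{S4}$$

This is the continuity equation, so an additional fluctuating potential does not change it. By Eq. (S2), the spectrum of its right-hand side is

$$Z=2\gamma\Big[1-\frac{\Gamma Rn}{\Gamma^2+\omega^2}\Big]\le2\gamma.$$

Write $S_\pm=S(k,\pm\omega)$, and let $\Phi$ be the spectral density of $\langle a_k(\omega)a_{-k}(-\omega)\rangle$. Expanding the spectrum of the left-hand side of Eq. (S4) gives

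$$2\,|\tilde\omega-E|\,|\tilde\omega+E|\,|\Phi|\ \ge\ |\tilde\omega-E|^2S_++|\tilde\omega+E|^2S_--2\gamma. \tag{S5}$$

The two intensities thus bound the pair correlation from below. Every separable state satisfies $|\Phi|^2\le S_+S_-$ [24]. Inserting this in Eq. (S5) bounds the left-hand side of Eq. (6) by $2\gamma$, which proves the test.

For narrow Lorentzian lines, the peak heights are $S_+=4u_k^2\nu_k/w$ and $S_-=4v_k^2(1+\nu_k)/w$. We also have $(\epsilon-E)^2u_k^2=(\epsilon+E)^2v_k^2=\mu^2E/\epsilon$. At $\tilde\omega\simeq\epsilon$, the left-hand side of Eq. (6) is then

$$\frac{4\mu^2E}{\epsilon w}\big(\sqrt{1+\nu_k}-\sqrt{\nu_k}\big)^2\ \ge\ \frac{2\mu^2E}{\epsilon w\,(2\nu_k+1)}.$$

Comparing this with $2\gamma$ gives the condition quoted in the main text.
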